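# Coarse and super-singular s-MASAs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a separable II₁ factor $M$ with an s-MASA has continuum many super-singular MASAs $A$ for which $L^2M\ominus L^2A$ is exactly one copy of the coarse bimodule. No two of these inclusions have isomorphic corners. We also show that $M$ has an s-MASA as soon as one of its regular II₁ subfactors is weak s-thin. Both results rest on a separation theorem for partitions acting on the left and right of $L^2M$.

## 0. Introduction

A maximal abelian $^*$-subalgebra (MASA) $A$ of a separable II₁ factor $M$ is an *s-MASA* if $A\vee JAJ$ is maximal abelian in $\mathcal B(L^2M)$. A factor that has one is *s-thin*. Factors with a Cartan subalgebra are s-thin [FM77], and so are certain strongly solid factors [KV16]. In [P16, Theorem 0.2], Popa showed that an s-thin factor has uncountably many singular s-MASAs, no two of which can be intertwined inside $M$.

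Singularity has two natural strengthenings. A MASA is *coarse* if $A\overline\otimes A$ acts normally on $L^2M\ominus L^2A$. This implies that it is mixing and strongly malnormal. Popa [P18] constructed coarse MASAs of infinite multiplicity in every separable II₁ factor. For coarse or mixing MASAs of multiplicity one in the hyperfinite factor $R$, see [Pu60], [M11], [CFM17].

A MASA is *super-singular* if every automorphism of $M$ preserving it is implemented by one of its unitaries. Popa found such MASAs in property (T) factors and in $R$ [P13], and asked whether they always exist [P16, 5.3]. Uncountably many singular MASAs that are not conjugate by automorphisms were obtained in McDuff factors by White [W06].

We show that all these properties can be achieved together, with multiplicity one, whenever multiplicity one is possible at all.

**0.1. Theorem.** *Every separable s-thin II₁ factor $M$ has a family of s-MASAs $A_t$, $t\in\{0,1\}^{\mathbb N}$, with the following properties.*

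*1° $L^2M\ominus L^2A_t\simeq L^2A_t\otimes L^2A_t$ as $A_t$-bimodules.*

*2° Let $p\in A_s$, $q\in A_t$ be non-zero projections, and $\theta:pMp\to qMq$ an isomorphism with $\theta(A_sp)=A_tq$. Then $s=t$, $p=q$, and $\theta$ fixes $A_sp$ pointwise.*

*3° Each $A_t$ is super-singular.*

By 2° and [P16, 1.3.4], distinct $A_t$ cannot be intertwined even after applying an automorphism. Part 3° answers Popa's question for all s-thin factors, in particular for all factors with a Cartan subalgebra.

Our second result enlarges the known class of s-thin factors. Following [P16, 3.7], a factor $N$ is *weak s-thin* if each finite subset of $N$ can be approximated in $L^2$ from $\operatorname{sp}B\xi B$, for a suitable finite dimensional abelian $B\subset N$ and $\xi\in L^2N$.

**0.2. Theorem.** *For a separable II₁ factor $M$, the following are equivalent.*

*1° $M$ is s-thin.*

*2° $M$ is weak s-thin.*

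*3° $M$ has a regular II₁ subfactor that is weak s-thin.*

*4° The projections of the algebras $B_0\vee JB_1J$, with $B_0,B_1\subset M$ finite dimensional abelian, are strongly dense among the projections of $\mathcal B(L^2M)$.*

This answers the first question of [P16, 5.1.3]. It also shows that Theorem 0.1 applies to $N\overline\otimes Q$, for $N$ s-thin and $Q$ any separable II₁ factor. The same holds for every outer crossed product $R\rtimes\Gamma$ by a countable group, which includes the factors proposed in [P16, 5.1.2].

We follow Popa's iterative method [P16], [P18]. The new ingredient is Theorem 2.1, which separates orthogonal vectors while leaving one of them undisturbed. Its proof uses the double ergodicity theorem of Das and Peterson [DP22], which goes back to Kaimanovich [K92] for groups.

Several other steps were suggested by information theory. Lemma 1.4.1 is an analogue of the simulation of general measurements by projective ones [KO25]. Exterior products are used to prove purification in [BFPP19]. Lemma 2.5 is modelled on binning [SW73], and Section 3 on instantaneous nonlocal measurement [V03]. We prove the versions that we need.

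## 1. Preliminaries

All factors are separable of type II₁, with trace $\tau$. We write $\|\cdot\|$ for Hilbert norms, including Hilbert–Schmidt norms. The operator norm is $\|\cdot\|_\infty$ and the trace class norm is $\|\cdot\|_{\rm Tr}$.

**1.1. Grids and kernels.** A *partition* $P$ of a factor $N$ is a finite set of non-zero projections with sum $1$, called its *atoms*. Let $[P]$ be its span, $E_P$ the expectation onto $[P]$, and $D_P(x)=\sum_{p\in P}pxp$.

A *grid* is a pair of partitions $\mathfrak g=(P,Q)$. On a Hilbert $N$-bimodule, its *cells* are the projections $b:\xi\mapsto p\xi q$, of *area* $|b|=\tau(p)\tau(q)$. A *region* is a sum of cells.

The *kernel* $\kappa^{\mathfrak g}_{\xi,\eta}\in[P]\otimes[Q]$ is the step function equal to $\langle b\xi,\eta\rangle/|b|$ on $b$. Kernels form a martingale under refinement, and $\|\kappa^{\mathfrak g}_{\xi,\eta}\|_1\le\|\xi\|\|\eta\|$. We call $\xi,\eta$ *$\mathfrak g$-orthogonal* if their kernel vanishes. A refinement $\mathfrak g'$ of $\mathfrak g$ *$\varepsilon$-protects $\xi$ against* a set $G$ if
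$$\|\kappa^{\mathfrak g'}_{\xi,\eta}-\kappa^{\mathfrak g}_{\xi,\eta}\|_1<\varepsilon\qquad(\eta\in G).$$

The quantities
$$\Phi_{\mathfrak g}(\xi,\eta)=\sum_b\|b\xi\wedge b\eta\|,\qquad \Psi_{\mathfrak g}(\xi)=\sum_b|b|^{1/2}\|b\xi\|$$
decrease under refinement, because $\sqrt{\det}$ is superadditive on positive $2\times2$ matrices. Also, $\Psi_{\mathfrak g}$ is a seminorm bounded by $\|\cdot\|$.

A finite set $F$ is *$\varepsilon$-cyclic* on $\mathfrak g$ if it lies within $\varepsilon$ of $\operatorname{sp}\{b\zeta\}_b$ for some $\zeta$. This persists under refinement. It holds if $\sum_{\xi,\eta\in F}\Phi_{\mathfrak g}(\xi,\eta)<\varepsilon^2$: choose for $b\zeta$ the longest of the vectors $b\xi$.

We say that $N$ has **(W)** if every finite $F\subset L^2N$ is, for each $\varepsilon>0$, $\varepsilon$-cyclic on some grid. It has **(P)** if that grid can be chosen to refine any given grid. Weak s-thin factors have (W), and (W) passes to matrix algebras over $N$ by working entrywise.

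**1.1.1. Lemma.** *Let $\xi_0,\dots,\xi_d$ be pairwise $\mathfrak g$-orthogonal. If a refinement $\mathfrak g'$ changes all $\kappa_{\xi_i,\xi_j}$ sufficiently little in $L^1$, then Gram–Schmidt orthogonalization in each cell of $\mathfrak g'$ moves the vectors arbitrarily little. It does not move $\xi_0$.*

*Proof.* Work in one cell of $\mathfrak g$ and discard the vectors that vanish there. The old matrix of kernels is then diagonal and invertible. The new matrix is close to it outside a region of small area, and that region carries little of each vector. Since we do not normalize, Gram–Schmidt does not increase norms. ∎

**1.2. Freezing.**

**1.2.1. Lemma.** *Let $f\in[P]$ be a projection, $Z\subset L^1N$ a finite set and $\varepsilon>0$. One can refine $P$ under $f$ so that every further refinement $P'$ satisfies*
$$\|f(D_{P'}z-E_Pz)\|_1<\varepsilon,\qquad \|f(E_{P'}z-E_Pz)\|_1<\varepsilon\qquad(z\in Z).$$
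*For $Z\subset N$, the same holds in $L^2$.*

*Proof.* By density we may assume $Z\subset N$. We treat each corner $pNp$ separately, so let $p=1$ and $\tau(z)=0$. By [P95], $N^\omega$ contains a Haar unitary free from $N$. Its spectral partition into $n$ equal pieces $q_i$ satisfies $\|\sum q_izq_i\|=n^{-1/2}\|z\|$. Lift this partition to $N$. For further refinements, apply the contractions $D_{P'}$ and $E_{P'}$. ∎

We call this *freezing $f$*. Given a grid $(P,Q)$ and finitely many vectors, freeze $f$ for the densities of the functionals $a\mapsto\langle a\xi q,\eta\rangle$, $q\in Q$. However $P$ is then refined under $f$, the kernels change arbitrarily little over those atoms of $Q$ that are left unrefined. The same applies on the right.

**1.3. Averaging over unitaries.** For $\alpha\in\operatorname{Aut}N$, let $L^2(N)_\alpha$ be $L^2N$ with the right action twisted by $\alpha$. Given a probability measure $\nu=\sum_{l=1}^L\nu_l\delta_{u_l}$ on $\mathcal U(N)$ and a vector $\xi$ in a bimodule, define an operator on $\mathbb C^L\otimes\mathbb C^L$ by
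$$T_\xi(\delta_l\otimes\delta_m)=(\nu_l\nu_m)^{1/2}u_l\xi u_m .$$
The untwisted case of the next lemma is a form of [DP22, Theorem A].

**1.3.1. Lemma.** *Consider finitely many pairs $\zeta\in L^2N$, $\eta\in L^2(N)_\alpha$, where either $\alpha$ is outer, or $\alpha={\rm id}$ and $\zeta\perp\eta$. One can choose $\nu$ so that all $\|T_\eta T_\zeta^*\|_{\rm Tr}$ are arbitrarily small.*

*Proof.* Let $\mu$ be an atomic probability measure whose atoms are dense in $\mathcal U(N)$. It suffices to prove that the trace norm of $\iint|u\eta v\rangle\langle u\zeta v|$ tends to $0$ along the Cesàro means of the $\mu^{*j}$. We can then truncate to finite support.

Otherwise, average norming contractions and take a weak cluster point. This gives a bounded $W:L^2N\to L^2(N)_\alpha$ with $\langle W\zeta,\eta\rangle\ne0$ and
$$W\xi=\int u^*W(u\xi)\,d\mu(u)=\int W(\xi u)u^*\,d\mu(u).$$

Fix an atom $g$ of $\mu$ and a vector $\xi$ orthogonal to the central vectors, and put $\pi(u)\xi=u\xi u^*$. Let $h_1,\dots,h_n$ be independent with law $\mu$. Set $w=h_1\cdots h_n$ and $Z_j=1_{\{h_j=g\}}\pi(h_1\cdots h_{j-1})\xi$. Then
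$$\mathbb E\langle Ww,Z_jw\rangle=\mu(g)\langle Wg,\xi g\rangle,\qquad \mathbb E\langle Z_j,Z_k\rangle=\mu(g)^2\langle\xi,\pi(g)\pi(\mu)^{k-j-1}\xi\rangle\quad(j<k).$$
The fixed vectors of $\pi(\mu)$ are the central ones. By the mean ergodic theorem, $\frac1n\sum Z_j\to0$ in mean square. Hence $(Wg)g^*$ is central, for every atom $g$ and so for every unitary.

If $\alpha$ is outer, this gives $W=0$. If $\alpha={\rm id}$, every unitary is an eigenvector of $W$. Considering the unitaries $p+z(1-p)$, $|z|=1$, shows that $W$ is scalar. Both cases contradict $\langle W\zeta,\eta\rangle\neq0$. ∎

**1.4. From positive elements to partitions.** A *resolution* is a measurable family $(h_x)$ in $N_+$ with $\int\|h_x\|_\infty dx<\infty$ and $\int h_xdx=1$. Given a grid $\mathfrak g$, vectors $\zeta,\eta$ and two resolutions, put
$$\omega_b(h,k)=\langle h(b\eta)k,b\eta\rangle-\langle h(b\zeta)k,b\zeta\rangle,\qquad I=\sum_b\iint\omega_b(h_x,k_y)_+\,dx\,dy .$$

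**1.4.1. Lemma.** *For each $\gamma\in(0,1]$ there is $c>0$, depending only on $\gamma$, with the following property. Let $m=\|\zeta\|^2+\|\eta\|^2$. If $I\ge\gamma m$, then a region $\chi$ of some refinement of $\mathfrak g$ satisfies $\|\chi\eta\|^2-\|\chi\zeta\|^2\ge cm$.*

*Proof.* We first describe how to make a projection $e$ orthogonal to a projection $r$. Let $e'\le e$ be the spectral projection of $ere$ for $[0,\frac12]$. Put $h=e're'$ and $w=(1-r)(e'-h)^{-1/2}$, the inverse being taken in $e'Ne'$. Then $\tilde e=ww^*$ is a projection orthogonal to $r$. We have $e-e'\le2ere$ and $|w-e'|^2\le2h\le2ere$. Moreover
$$w^*-e'=\big((e'-h)^{-1/2}-e'\big)-(e'-h)^{-1/2}e'r,$$
where the square of the first bracket is at most $h$. Since $\tilde e-e=w(w^*-e')+(w-e')-(e-e')$, it follows that $\|(\tilde e-e)\xi\|\le4\|re\xi\|+2\|er\xi\|$. Thus
$$\tilde e\le2(1-r)e(1-r),\qquad(\tilde e-e)^2\le20(ere+rer).\tag{1.4.2}$$

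Put $\varepsilon=(\gamma/132)^2$. For each $p\in P$, the formula $ph_xp=\int_0^\infty1_{(s,\infty)}(ph_xp)\,ds$ gives a finite measure on the projections of $pNp$, with integral $p$. Do the same for $(k_y)$ and each $q\in Q$. By adding mass at $0$, arrange that all these measures have mass $1/\delta$, where $\delta=\varepsilon/n$ for an integer $n$.

Take independent samples $e_1,\dots,e_n\le p$ and $f_1,\dots,f_n\le q$ from the normalized measures. Then $\mathbb Ee_j=\delta p$ and $\mathbb Ef_l=\delta q$. Sublinearity of the positive part gives $\sum_b\mathbb E\,\omega_b(e_j,f_l)_+\ge\delta^2I$.

Define $p_j=\tilde e_j$ recursively, with respect to $r=p_1+\dots+p_{j-1}$, and define $q_l$ likewise. By (1.4.2),
$$\mathbb Ep_j\le2\delta,\qquad \mathbb Er\le2\varepsilon,\qquad \mathbb E(p_j-e_j)^2\le80\varepsilon\delta.$$
The two sides are independent. So the root mean square norms of $e_j\xi f_l$, of $p_j\xi q_l$ and of their difference are at most $\delta\|\xi\|$, $2\delta\|\xi\|$ and $22\sqrt\varepsilon\,\delta\|\xi\|$ respectively. Therefore
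$$\mathbb E\sum_{b,j,l}\omega_b(p_j,q_l)_+\ge\varepsilon^2(I-66\sqrt\varepsilon\,m)\ge\varepsilon^2\gamma m/2 .$$
Choose an outcome attaining this bound, and complete the $p_j$ and $q_l$ to partitions. Let $\chi$ be the sum of the cells with a positive contribution. ∎

## 2. Separating vectors by partitions

In this section $K=\bigoplus_\alpha L^2(N)_\alpha$, where $\alpha$ runs over finitely many automorphisms that are distinct modulo inner ones. A vector is *homogeneous* if it lies in a single summand.

**2.1. Theorem.** *Assume that $N$ has* (W). *Let $\xi_0,\dots,\xi_d\in K$ be homogeneous and pairwise $\mathfrak g$-orthogonal. Let $G\subset K$ be finite and $\varepsilon>0$. There is a refinement of $\mathfrak g$ that $\varepsilon$-protects $\xi_0$ against $G$ and has disjoint regions $\chi_0,\dots,\chi_d$ with $\|\xi_i-\chi_i\xi_i\|<\varepsilon$ for all $i$.*

We begin with a much weaker form of separation, which we then amplify.

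**2.2. Lemma.** *Suppose there is $c>0$ such that, for every grid $\mathfrak g$ and all $\mathfrak g$-orthogonal unit vectors $\zeta,\eta\in L^2N$, a region of some refinement satisfies $\|\chi\eta\|^2-\|\chi\zeta\|^2\ge c$. Then $N$ has* (P).

*Proof.* Fix $\xi,\xi'$. In each cell with $w_b=\|b\xi\wedge b\xi'\|\neq0$, choose an orthogonal basis $\zeta_b,\eta_b$ of $\operatorname{sp}\{b\xi,b\xi'\}$ with squared norms $w_b$. The sums $\zeta,\eta$ are $\mathfrak g$-orthogonal and have squared norm $\Phi_{\mathfrak g}(\xi,\xi')$. The hypothesis and Cauchy–Schwarz give a refinement $\mathfrak g'$ with
$$\Phi_{\mathfrak g'}(\xi,\xi')=\Phi_{\mathfrak g'}(\zeta,\eta)\le\sum_{b'}\|b'\zeta\|\|b'\eta\|\le(1-c^2)^{1/2}\Phi_{\mathfrak g}(\xi,\xi').$$
Iterate, for each pair from the given finite set. ∎

**2.3. Lemma.** *Assume* (W). *Then* (P) *holds. Moreover, for every $\rho\ge1$ there is $c(\rho)>0$ with the following property. If $\zeta,\eta\in K$ are homogeneous and $\mathfrak g$-orthogonal, with $\|\eta\|=1$ and $\|\zeta\|^2\le\rho$, then a region of some refinement satisfies $\|\chi\eta\|^2-\|\chi\zeta\|^2\ge c(\rho)$.*

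*Proof.* Let $g,g'$ be independent standard complex Gaussian vectors in $\mathbb C^L$. For $L\times L$ matrices put
$$f(X,Y)=\mathbb E(|g^TYg'|^2-|g^TXg'|^2)_+.$$
We claim that
$$f(X,Y)\ge\|Y\|^2/(41\rho)\quad\text{if }X\perp Y\text{ and }\|X\|^2\le2\rho\|Y\|^2.\tag{2.3.1}$$
The case $X=0$ is clear. Otherwise, scale $X$ up so that $\|X\|^2=2\rho\|Y\|^2$, which decreases $f$.

Put $\Delta=\|Xg'\wedge Yg'\|^2$ and $S=\|Xg'\|^2+\|Yg'\|^2$. Given $g'$, the quadratic form in $g$ has eigenvalues $\lambda_+,-\lambda_-$, with $\lambda_+\lambda_-=\Delta$ and $\lambda_++\lambda_-\le S$. The mean of its positive part is $\lambda_+^2/(\lambda_++\lambda_-)\ge\Delta^2/S^3$. Hence
$$f(X,Y)\ge(\mathbb E\Delta)^2/\mathbb ES^3,\qquad \mathbb ES^3\le6(\|X\|^2+\|Y\|^2)^3 .$$
Wick's formula gives
$$\mathbb E\Delta=\|X\|^2\|Y\|^2+{\rm Tr}(X^*XY^*Y)-{\rm Tr}(XX^*YY^*).$$
Exchanging the roles of $g$ and $g'$ exchanges the two traces. We may thus assume $\mathbb E\Delta\ge\|X\|^2\|Y\|^2$, and (2.3.1) follows.

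Now reparametrize the right action so that $\zeta\in L^2N$. By 1.3.1, choose $\nu$ with $\sum_b\|T_{b\eta}T_{b\zeta}^*\|_{\rm Tr}$ very small. Choose a grid $\mathfrak h$ on which each of the sets $\{u_l(b\zeta)u_m\}$ and $\{u_l(b\eta)u_m\}$ is cyclic up to a very small error. If $\zeta,\eta$ lie in the same summand, (W) provides $\mathfrak h$. That case proves (P) by 2.2, and (P) then provides $\mathfrak h$ in general.

For each cell $a$ of $\mathfrak h$, let $v_a,v_a'$ be unit vectors spanning the corresponding lines. Define matrices $X_{ab},Y_{ab}$ by
$$g^TX_{ab}g'=\langle T_{b\zeta}(g\otimes g'),v_a\rangle,\qquad g^TY_{ab}g'=\langle T_{b\eta}(g\otimes g'),v'_a\rangle .$$
Put $u(g)=\sum\nu_l^{1/2}g_lu_l$. The families $u(g)^*pu(g)$ and $u(g')qu(g')^*$, with $p,q$ ranging over the two partitions of $\mathfrak h$, are resolutions. Up to arbitrarily small errors,
$$I=\sum f(X_{ab},Y_{ab}),\qquad\sum\|X_{ab}\|^2=\|\zeta\|^2,\qquad\sum\|Y_{ab}\|^2=1 .$$

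Since $(v_a)$ and $(v'_a)$ are orthonormal, $\sum|\langle X_{ab},Y_{ab}\rangle|\le\sum_b\|T_{b\eta}T_{b\zeta}^*\|_{\rm Tr}$. Make each pair orthogonal by subtracting from the shorter matrix its projection on the longer. The squared change is at most $|\langle X_{ab},Y_{ab}\rangle|$, so the three sums change arbitrarily little.

The pairs to which (2.3.1) applies carry at least $\frac12-o(1)$ of $\sum\|Y_{ab}\|^2$. Thus $I\ge1/(100\rho)$, and 1.4.1 finishes the proof. ∎

For the rest of the section we assume (W), and hence (P).

**2.4. Lemma.** *For every $\xi\in K$, any grid has refinements on which $\Psi(\xi)$ is arbitrarily small.*

*Proof.* We may assume $\xi\in L^2N$. Let $(P,Q)$ be the grid, and choose unital $2\times2$ matrix units $e_{ij}$ commuting with $P$. Apply (P) to $e_{11}\xi,e_{12}\xi$ and the grid $(P\vee\{e_{11},e_{22}\},Q)$. Transport the resulting partition of $e_{11}$ to $e_{22}$.

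We get a refinement $(P_1,Q_1)$, with $P_1$ commuting with the $e_{ij}$, and a vector $\xi'$ arbitrarily close to $\xi$ such that in each cell
$$p\xi'q=(c_1e_{11}+c_2e_{21})\zeta_{pq},\qquad c=c(p,q)\in\mathbb C^2,\quad\zeta_{pq}=e_{11}\zeta_{pq}.$$
Refine $P_1$ by the projections $u^*e_{ii}u$, where $u\in U(2)$ is Haar distributed. Since $\mathbb E|(uc)_i|=\frac23\|c\|$, this multiplies $\Psi(\xi')$ by $2\sqrt2/3<1$ on average. Iterate. ∎

The next lemma isolates a region while forgetting the partitions that were used to define it.

**2.5. Lemma.** *Let $\chi$ be a region of a refinement of $\mathfrak g$, let $G\subset K$ be finite and $\varepsilon>0$. There is a refinement $\mathfrak g'$ of $\mathfrak g$, with a region $\chi'$, such that for all $\xi\in G$ we have $\|\chi'\xi-\chi\xi\|<\varepsilon$ and $\mathfrak g'$ $\varepsilon$-protects $(1-\chi)\xi$ against $G$.*

*Proof.* Write $\mathfrak g=(P,Q)$, and let $\mathfrak g_1=(P_1,Q_1)$ be the grid of $\chi$. Treat the cells $(p,q)$ of $\chi$ one at a time. In the current grid, freeze $p$ on the left and then $q$ on the right. Next refine under $p$ and $q$, using 2.4, to make $\Psi(p\xi q)$ very small for $\xi\in G$. In every other cell of $\mathfrak g_1$ at most one side has been refined, so the kernels there change arbitrarily little.

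Now freeze the whole left partition, and refine it to the form $P_1\vee S$, where $S$ commutes with $P_1$ and is $\tau$-independent of it. To do this, represent each atom of $P_1$ by $[0,1]$ and its current pieces by intervals, then cut all copies of $[0,1]$ at the same points. Do the same on the right, obtaining $Q_1\vee T$. Put
$$\mathfrak g_2=(P_1\vee S,Q_1\vee T),\qquad\mathfrak g'=(P\vee S,Q\vee T).$$

For $\xi,\eta\in G$, the kernel of $((1-\chi)\xi,\eta)$ on $\mathfrak g_2$ is arbitrarily close to its kernel on $\mathfrak g_1$. By independence, the expectation of the latter onto $\mathfrak g'$ is its kernel on $\mathfrak g$. This proves protection.

For a cell $b$ of $\mathfrak g_1$, independence also gives $\Psi_{\mathfrak g'}(b\xi)\le|b|^{-1/2}\Psi_{\mathfrak g_2}(b\xi)$. So we can arrange $\Psi_{\mathfrak g'}(\chi\xi)<\delta$ for all $\xi\in G$, with $\delta$ as small as we like.

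Let $\chi'$ be the sum of the cells $b'$ of $\mathfrak g'$ for which $\|b'\chi\xi\|^2>|b'|$ for some $\xi\in G$. Its area is at most $|G|\delta$, and $\|(1-\chi')\chi\xi\|^2\le\delta$. Finally, the kernel of $(1-\chi)\xi$ with itself is $L^1$-close to a fixed bounded function, so $\chi'(1-\chi)\xi$ is small. ∎

**2.6. Lemma.** *Let $\zeta,\eta_1,\dots,\eta_d$ be homogeneous, with $\zeta$ $\mathfrak g$-orthogonal to each $\eta_i$. For every $\varepsilon>0$, a region of some refinement satisfies $\|\chi\zeta\|<\varepsilon$ and $\|(1-\chi)\eta_i\|<\varepsilon$ for all $i$.*

*Proof.* Assume that all norms and $\varepsilon$ are at most $1$. Put
$$\omega(\chi)=\sum_i\|\chi\eta_i\|^2-\lambda\|\chi\zeta\|^2,$$
and let $s\in[0,d]$ be its supremum over all regions of all refinements of $\mathfrak g$. If $\omega(\chi)>s-1$, then $\|\chi\zeta\|^2\le(d+1)/\lambda$.

Fix $\lambda$ so large that, for every such $\chi$, we have $\|\chi\zeta\|<\varepsilon$ and the numbers
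$$\varphi_{i,b}=-\langle b\eta_i,\chi\zeta\rangle/\|b(1-\chi)\zeta\|^2$$
have modulus at most $\varepsilon/2$. Here $b$ runs over the cells of $\mathfrak g$ with $b\zeta\ne0$.

Suppose that $\|(1-\chi)\eta_i\|\ge\varepsilon$ for some $i$. Put $\eta=\eta_i-\sum_b\varphi_{i,b}b\zeta$. Then $(1-\chi)\eta$ is homogeneous, has norm at least $\varepsilon/2$, and is $\mathfrak g$-orthogonal to $(1-\chi)\zeta$.

Apply 2.5 with a very small error, obtaining $\mathfrak g'$ and $\chi'$. By 1.1.1, these two vectors are close to $\mathfrak g'$-orthogonal ones. They are also close to $(1-\chi')\eta$ and $(1-\chi')\zeta$. So 2.3, after rescaling, gives a region $\chi''\le1-\chi'$ of a refinement of $\mathfrak g'$ with
$$\|\chi''\eta\|^2-(2\lambda+2)\|\chi''\zeta\|^2\ge c,$$
where $c>0$ depends only on $\lambda$ and $\varepsilon$.

Since $\|\chi''\eta\|^2\le2\|\chi''\eta_i\|^2+2\|\chi''\zeta\|^2$, we get $\omega(\chi'')\ge c/2$. Thus $\omega(\chi'+\chi'')\ge\omega(\chi)+c/4$, provided the error in 2.5 was small enough. This is impossible when $\omega(\chi)$ is sufficiently close to $s$. ∎

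*Proof of Theorem 2.1.* We use induction on $d$, the case $d=0$ being trivial. Taking the complementary region in 2.6, we get $\chi$ with $\chi\xi_d\approx\xi_d$ and $\chi\xi_i\approx0$ for $i<d$. By 2.5, there is a refinement $\mathfrak g'$ having a region $\chi_d$ with the same properties. It also protects $\xi_0,\dots,\xi_{d-1}$ against one another and against $G$, with arbitrarily small error.

Make these $d$ vectors $\mathfrak g'$-orthogonal by 1.1.1, which preserves homogeneity. Apply the induction hypothesis to them, and multiply the resulting regions by $1-\chi_d$. ∎

## 3. Thin factors and regular subfactors

*Proof of Theorem 0.2.* Clearly 1° $\Rightarrow$ 2° $\Rightarrow$ 3°. Section 4 proves the conclusions of Theorem 0.1 assuming only (W), so (W) implies 1°. It remains to show that 4° is equivalent to (W), and that 3° implies (W).

Assume (W). Let $\Pi$ be a projection on $L^2M$ and $F$ a finite set of vectors. Apply 2.1, on the trivial grid, to orthonormal bases of $\operatorname{sp}\Pi F$ and $\operatorname{sp}(1-\Pi)F$. This gives a region close to $\Pi$ on $F$, proving 4°.

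Conversely, assume 4° and let $\zeta,\eta$ be $\mathfrak g$-orthogonal unit vectors. Approximate the projection onto $\operatorname{sp}\{b\eta\}_b$ by a region, on all the vectors $b\zeta,b\eta$. The two partitions of its grid are resolutions with $I\ge\frac12$. Lemmas 1.4.1 and 2.2 give (P).

Now let $N\subset M$ be as in 3°. Let $\mathfrak g=(P,Q)$ be a grid of $M$, and $\zeta,\eta$ $\mathfrak g$-orthogonal unit vectors. Again it suffices to find resolutions with $I\ge\frac12$.

Apply 1.3.1 in $M$ to the pairs $b\zeta,b\eta$. Let $\Pi_b$ be the support of $(T_{b\eta}^*T_{b\eta}-T_{b\zeta}^*T_{b\zeta})_+$. The Powers–Størmer inequality $\|X^{1/2}-Y^{1/2}\|^2\le\|X-Y\|_{\rm Tr}$ gives
$$\|T_{b\zeta}\Pi_b\|^2+\|T_{b\eta}(1-\Pi_b)\|^2\le{\rm Tr}(|T_{b\zeta}||T_{b\eta}|)\le\|T_{b\eta}T_{b\zeta}^*\|_{\rm Tr}.\tag{3.1}$$

Let $\mathbb M$ be the matrix algebra indexed by $(P\sqcup Q)\times\{1,\dots,L\}$, with its Hilbert–Schmidt norm. Let $U_1$ be the column with entries $\nu_l^{1/2}u_lp$ at $(p,l)$, and $U_2$ the row with entries $\nu_m^{1/2}qu_m$ at $(q,m)$. All other entries are zero. Then $U_1^*U_1=U_2U_2^*=1$. Put $\tilde\xi=U_1\xi U_2\in\mathbb M\otimes L^2M$.

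Let $\tilde{\mathfrak g}$ be the grid of $\mathbb M$ given on both sides by the first coordinate. The $(p,q)$ cell of $\tilde\xi$ is the matrix of $T_{p\xi q}$. By (3.1), there is a projection $\Pi$ on the Hilbert space $\mathbb M$, commuting with these cells, such that
$$(\Pi\otimes1)\tilde\eta\approx\tilde\eta,\qquad(\Pi\otimes1)\tilde\zeta\approx0 .$$

By regularity, $L^2M$ is spanned by the irreducible $N$-bimodules $L^2(N)u$, $u\in\mathcal N_M(N)$. It is therefore a direct sum of bimodules $L^2(N)_\alpha$, possibly with repetitions. Up to a small error, $(\Pi\otimes1)\tilde\eta$ and $((1-\Pi)\otimes1)\tilde\zeta$ have finitely many components in this sum. Identifying isomorphic summands, view all the components in $K=\bigoplus_\alpha\mathbb M\otimes L^2(N)_\alpha$, with one $\alpha$ from each of finitely many outer classes.

The two families of components lie in the ranges of $\Pi\otimes1$ and of its complement. So they can be expanded in two disjoint parts of a finite orthonormal system of homogeneous vectors, each lying in one cell of $\tilde{\mathfrak g}$.

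The factor $\mathbb M\otimes N$ has (W). Theorem 2.1 gives a refinement $(\tilde P,\tilde Q)$ of $\tilde{\mathfrak g}$ in this factor, with a region that almost fixes $\tilde\eta$ and almost annihilates $\tilde\zeta$. The resolutions $(U_1^*\tilde pU_1)_{\tilde p}$ and $(U_2\tilde qU_2^*)_{\tilde q}$ of $M$ then have $I\ge\frac12$. ∎

## 4. Coarse and super-singular s-MASAs

In this section $M$ has (W). We write $\kappa^P$ for kernels on the grid $(P,P)$, and call $x$ *off-diagonal* if $D_Px=0$. A *flat element* for $P$ is an off-diagonal $\zeta=\zeta^*\in M$ with $\|p\zeta q\|^2=\tau(p)\tau(q)$ for all $p\ne q$. Given such an element, put $Z=\operatorname{sp}[P]\zeta[P]$ and $\delta(x)={\rm dist}(x,Z)$.

**4.1. Proposition.** *Let $\zeta$ be flat for $P$, let $e\in[P]$ be a projection and $\varepsilon>0$. Let $V\subset M$ be a finite dimensional self-adjoint $[P]$-bimodule containing $1$ and $\zeta$. There are a refinement $P'$, differing from $P$ only under $e$, and a flat element $\zeta'$ for $P'$, with distance function $\delta'$, such that:*

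*(a) The atoms of $P'$ under $e$ have trace at most $\varepsilon$, and $\|e(D_{P'}x-E_Px)\|\le\varepsilon\|x\|$ for $x\in V$.*

*(b) $\|\kappa^{P'}_{\xi,v}-\kappa^P_{\xi,v}\|_1\le\varepsilon\|\xi\|\|v\|$ for $\xi\in Z$, $v\in V$.*

*(c) $\delta'(x)\le\delta(x-exe)+\varepsilon\|x\|$ for $x\in V$ with $D_Px=0$.*

*(d) $\|\kappa^{P'}_{x,y}\|_1\ge\frac18\delta(x)\delta(y)-\varepsilon\|x\|\|y\|$ for $x,y\in pVq$, where $p\ne q$ are atoms of $P$ under $e$.*

*(e) Let $g_1,g_2,g_3\in[P]$ be orthogonal projections. Let $y\in g_1Vg_2$, $z\in g_2Vg_3$ and $a\in[P']$ be contractions, with $E_Pa=0$. Then there is $v\in g_1(\operatorname{sp}V[P']V)g_3$ with*
$$\|yaz-v\|\le2\delta(y)+2\delta(z),\qquad\|\kappa^{P'}_{\zeta,v}\|_1\le\varepsilon .$$

*Proof.* For each unordered pair of distinct atoms under $e$, fix an order $(p,q)$. Choose orthonormal $\xi_0,\dots,\xi_d\in pMq$ whose span contains $pVq$, with $\xi_0$ proportional to $p\zeta q$, such that
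$$\sum_{k\ge1}|\langle x,\xi_k\rangle\langle y,\xi_k\rangle|\ge\tfrac18\delta(x)\delta(y)\qquad(x,y\in pVq).\tag{4.1.1}$$
To do this, realize $pVq\ominus\mathbb C\xi_0$ as a space of complex Gaussian variables. Any two unit vectors then satisfy $\mathbb E|xy|\ge(2e^{-1/4}-1)/4>\frac18$. Approximate this embedding by an isometry into a finite dimensional space of step functions. Carry the basis of normalized indicators into the infinite dimensional space $pMq\ominus\mathbb C\xi_0$, compatibly with the inclusion of $pVq\ominus\mathbb C\xi_0$.

We refine $P$ by a fixed finite number of *moves*. First make one move for each atom $p\le e$: freeze $p$ and cut it into small pieces. This ensures (a).

Then make one move for each of the chosen pairs $(p,q)$. Freeze $p$, and then freeze $q$. Apply 2.1 on the resulting grid to the cellwise Gram–Schmidt orthogonalization of $\xi_0,\dots,\xi_d$. Keep the new left partition under $p$ and the new right partition under $q$.

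Consider a move from $R$ to $R'$, involving a set $\Sigma$ of one or two atoms of $P$. Let $W$ be the span of $V[R]V$ and of all the $\xi_k,\xi_k^*$. We can ensure the following, uniformly on unit balls and with errors as small as we wish *in terms of $R$*:

- (i) $l(E_{R'}-E_R)w$ is small in $L^1$, for $l\in\Sigma$ and $w\in\operatorname{sp}W[R]W$.
- (ii) The kernels of pairs from $W$ change little outside $\Sigma\times\Sigma$.
- (iii) The kernels $\kappa_{\xi,w}$, for $\xi\in Z$ and $w\in W$, change little everywhere.

Indeed, (i) is freezing, and it implies (ii). For (iii), each of the two freezings refines only one side of the cell $(p,q)$, and 2.1 protects $\xi_0$, which Gram–Schmidt does not move. The cell $(q,p)$ follows by taking adjoints, and $Z$ vanishes on diagonal cells. Summing (iii) over the moves gives (b).

Until 2.1 is applied to $(p,q)$, the kernels of its vectors $\xi_k$ change arbitrarily little. By 1.1.1, we therefore obtain disjoint regions $\chi_k$ in that cell with $\chi_k\xi_k$ arbitrarily close to $\xi_k$. Together with (4.1.1), this gives (d).

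Define $\zeta'$ to be $\sum_k\chi_k\xi_k$ on $(p,q)$, its adjoint on $(q,p)$, and $\zeta$ elsewhere. Fill any empty off-diagonal cells of $P'$ with non-zero elements and normalize each cell, keeping $\zeta'$ self-adjoint. This gives (c).

For (e), write $y=y^0+y^1$ and $z=z^0+z^1$, with $y^0,z^0$ the projections onto $Z$. Decompose $a=\sum_ja_j$, where $a_j=(E_{R'}-E_R)a$ for the $j$-th move. Note that $\|a_j\|_\infty\le2$. For $l\in\Sigma$, let $r$ be the other atom of $\Sigma$, or $r=0$ if there is none. Put
$$v_{j,l}=(1-r)yla_jz(1-r)+ry^0la_jz+ya_jlz^0r,\qquad v=\sum_{j,l}v_{j,l}.$$
As $g_1g_3=0$, we have
$$yaz-v=\Big(\sum_{j,l} ry^1la_j\Big)z+y\Big(\sum_{j,l} a_jlz^1r\Big).$$
Within each sum, the terms lie in distinct cells of $P$. This proves the first inequality in (e).

For the second, (iii) handles all moves after the $j$-th. So it suffices to show that $\sum_{p',q'\in R'}|\langle p'v_{j,l}q',\zeta\rangle|$ is small. We may assume $l\le g_2$.

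In the first term of $v_{j,l}$, only atoms $p',q'$ of $R$ contribute. The inner product is $\tau(la_j\,zq'\zeta p'y)$, which is small by (i).

In the second term, only atoms $q'$ of $R$ contribute, and the inner product is $\langle p'ry^0la_j,w\rangle$ with $w=\zeta q'z^*\in W$. Since $E_Ra_j=0$, the sum of the moduli over $p'$ is at most
$$2\|\kappa^{R'}_{ry^0l,w}-\kappa^R_{ry^0l,w}\|_1.$$
By (iii), this is small even after summing over $q'$. The third term is symmetric. ∎

**4.2. The construction.** Let $(x_n)_{n\ge1}$ be $L^2$-dense in the unit ball of $M$. We construct data $P_n^t,\zeta_n^t,V_n^t$, depending only on the first $n$ digits of $t$. Start with a partition $P_0$ having three atoms, a flat element $\zeta_0$, and the bimodule $V_0$ generated by $1$ and $\zeta_0$.

Let $\sigma_n$ be the least trace of an atom in any $P_n^t$, and put $\varepsilon_n=2^{-n}\sigma_n^2$. Obtain $P_{n+1}^t,\zeta^t_{n+1}$ from 4.1, with tolerance $\varepsilon_n$ and a projection $e_n^t$ specified below. Let $V_{n+1}^t$ be the self-adjoint $[P_{n+1}^t]$-bimodule generated by $V_n^t[P^t_{n+1}]V^t_n$, $\zeta^t_{n+1}$ and $x_{n+1}$.

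A *section* is a family of projections $e^t\in[P_m^t]$, for some $m$, depending only on the first $m$ digits of $t$. Each level has finitely many sections. Take $e_n^t=1$ when $3\mid n$. By the usual bookkeeping, let $(e_{3k+1},e_{3k+2})$ run through every pair of sections infinitely often.

Define $A_t=(\bigcup_nP^t_n)''$. We drop $t$ when it is fixed. We write $E_n,D_n,\kappa^n,Z_n,\delta_n$ for the objects at level $n$, and $\Pi_n$ for the projection onto $Z_n$.

Let $x\in V_n$ with $D_nx=0$. By 4.1(c), $\delta_{m+1}(x)\le\delta_m(x)+\varepsilon_m\|x\|$ for $m\ge n$, and the first term can be omitted when $3\mid m$. Hence $\sum_m\delta_m(x)<\infty$. Moreover,
$$\sum_{m>n}\delta_m(x)=O(\varepsilon_n)\|x\|\qquad\text{if }x\in Z_n.\tag{4.2.1}$$
By 4.1(b),
$$\|\kappa^{m+1}_{x,v}-\kappa^m_{x,v}\|_1\le(2\delta_m(x)+\varepsilon_m\|x\|)\|v\|\qquad(x,v\in V_m).\tag{4.2.2}$$

**4.3. Proof of 0.1, part 1°.** Property 4.1(a), at the steps with $e_n=1$, shows that $A$ is a MASA. So the off-diagonal elements of the spaces $V_n$ are dense in $H=L^2M\ominus L^2A$.

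Write $A=L^\infty(X)$. By (4.2.2), the kernels of these elements converge in $L^1(X^2)$. Thus $L^\infty(X^2)$ acts normally on $H$. For any two such elements, $\delta_m\to0$ implies $\Phi_{(P_m,P_m)}\to0$. Their limiting Gram determinant therefore vanishes almost everywhere, so the multiplicity is at most one.

Let $\Omega_n\subset X^2$ be the union of the off-diagonal cells of $P_n$. Its area tends to $1$. By (4.2.1) and (4.2.2), the limiting kernel of $\zeta_n$ with itself is within $O(\varepsilon_n)$ of $1_{\Omega_n}$ in $L^1$. Hence the support is all of $X^2$, and $H\simeq L^2(X^2)$. Since $L^2A$ is cyclic and carried by the diagonal, $A$ is an s-MASA. ∎

**4.4. Estimates for products.** Denote by $\hat\xi$ the function on $X^2$ corresponding to $\xi\in H$. We have just seen that $|\hat\zeta_n|$ is within $O(\varepsilon_n^{1/2})$ of $1_{\Omega_n}$ in $L^2$. This has two consequences.

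**(A)** Let $\xi\in Z_n$, $\|\xi\|\le1$, be carried by cells of $P_n$ of area at least $\sigma^2$, where $\sigma\ge\sigma_n$. Then $\hat\xi$ is within $O(2^{-n/2})$ in $L^2$ of a function bounded by $1/\sigma$. Indeed, $\hat\xi=\varphi\hat\zeta_n$ with $|\varphi|\le1/\sigma$.

**(B)** If $v\in V_{n+1}$ and $D_nv=0$, then (4.2.1) and (4.2.2) give
$$\|\hat v\|_1\le\|\hat\zeta_n\hat v\|_1+O(\varepsilon_n^{1/2})\|v\|\le\|\kappa^{n+1}_{\zeta_n,v}\|_1+O(\varepsilon_n^{1/2})\|v\| .$$
In particular, $\|\hat v\|_1=O(\varepsilon_n^{1/2})\|v\|$ if also $v\in V_n\ominus Z_n$.

Fix orthogonal projections $g_1,g_2,g_3\in[P_m]$ and contractions $y\in g_1V_mg_2$, $z\in g_2V_mg_3$. For a contraction $a\in A$, apply 4.1(e) and (B) to each $(E_{k+1}a-E_ka)/2$, $k\ge n$, and sum. Since $\delta_k(y)$ and $\delta_k(z)$ are summable, we obtain:

**(C)** As $n\to\infty$, the vector $y(a-E_na)z$ is within $o(1)$ of a vector $v$ with $\|\hat v\|_1=O(\varepsilon_n^{1/2})$, uniformly in $a$.

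Finally, fix orthogonal projections $f_1,f_2,f_3\in[P_m]$ and elements $x\in f_1V_mf_2$, $x'\in f_2V_mf_3$. Call $n$ *adapted* if $e_{n-1}=f_2$ and $e_n=f_1+f_3$. There are infinitely many adapted $n$. For these, $f_1Z_nf_3$ has dimension at most $\sigma_{n-1}^{-2}$, and the atoms of $P_n$ under $f_2$ have trace at most $\varepsilon_{n-1}$. Thus, for a unit vector $\xi$,
$$\sum_{l\in P_n}|\langle xlx',\xi\rangle|^2\le\varepsilon_{n-1}\|x\|_\infty^2\|x'\|_\infty^2 .$$
Summing over an orthonormal basis of $f_1Z_nf_3$ gives:

**(D)** $\sum_{l\in P_n}\|\Pi_n(xlx')\|^2\to0$ along adapted $n$.

**4.5. Proof of 0.1, part 2°.** Suppose the conclusion fails. Then there is a non-zero projection $h\in A_sp$ which, in case $s=t$, is orthogonal to $\theta(h)$. Split it into projections $h_1,h_2,h_3\in A_s$ of equal trace. Choose partial isometries $u$ from $h_2$ onto $h_1$, and $u'$ from $h_3$ onto $h_2$.

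For large $m$, approximate the $h_i$ by orthogonal projections $f_i\in[P_m^s]$, and the $\theta(h_i)$ by orthogonal projections $g_i\in[P^t_m]$. If $s=t$, take all six orthogonal. Approximate $u,u',\theta(u),\theta(u')$ by contractions $x,x',y,z$ as in 4.4. Since $\|\theta(uau')\|^2=\tau(\theta(h_1))$ for every unitary $a\in A_s$, we can arrange that
$$|\langle\theta(pxax'p),\,y\theta(ap)z\rangle|\ge\tfrac12\tau(\theta(h_1))\qquad(a\in\mathcal U(A_s)).\tag{4.5.1}$$

Infinitely many $n$ are adapted at $s$ and satisfy $e_n^t(g_1+g_3)=0$. The latter condition is automatic if $s=t$; otherwise, use a section that vanishes at $t$. We work along these $n$.

By (D), a random choice of signs gives unitaries $a_n\in[P_n^s]$ with $\Pi_n(xa_nx')\to0$. Put $w=(1-\Pi_n)(xa_nx')$. By (B), $\|\hat w\|_1=O(\varepsilon_n^{1/2})$. By 4.1(c), $\delta_{n+1}(w)\le\varepsilon_n$. So (A) shows that truncating $\hat w$ at height $1/\sigma_{n+1}$ changes it by $o(1)$ in $L^2$.

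Now $\int_{E\times F}|\hat\xi|^2=\|1_E\xi1_F\|^2$, so $\theta$ preserves the $L^1$ and $L^\infty$ norms of the functions $\hat\xi$ up to constant factors. Hence $\theta(pxa_nx'p)$ is within $o(1)$ of a vector $w_n$ with
$$\|\hat w_n\|_1\le C\varepsilon_n^{1/2},\qquad\|\hat w_n\|_\infty\le C/\sigma_{n+1},$$
where $C$ is independent of $n$.

On the other side, put $b=\theta(a_np)$ and $v=yE_{n+1}(b)z\in V^t_{n+1}$. Then
$$ybz=\Pi_{n+1}v+(1-\Pi_{n+1})v+y(b-E_{n+1}b)z .$$
Step $n$ did not refine under $g_1+g_3$. So by (A), the first term is within $o(1)$ of a function bounded by $1/\sigma_n$. By (B) and (C), the sum of the other two is within $o(1)$ of a function of $L^1$ norm $O(\varepsilon_{n+1}^{1/2})$.

For $a=a_n$, the left side of (4.5.1) is therefore at most
$$o(1)+C'\big(\varepsilon_n^{1/2}/\sigma_n+\varepsilon_{n+1}^{1/2}/\sigma_{n+1}\big)\longrightarrow0 .$$
This is a contradiction. ∎

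**4.6. Proof of 0.1, part 3°.** Let $\theta\in\operatorname{Aut}M$ preserve $A$. By 2°, it fixes $A$ pointwise. By 1°, it acts on $H$ as multiplication by a function $c:X^2\to\mathbb T$. Choose unimodular $c_n\in[P_n]\otimes[P_n]$ converging to $c$ in measure.

Let $f_1,f_2,f_3$ be the atoms of $P_0$, take $x,x'$ as in 4.4, and let $n$ be adapted. For atoms $i\le f_1$, $l\le f_2$, $k\le f_3$ of $P_n$, put
$$v_{ilk}=ixlx'k,\qquad\lambda_{ilk}=c_n(i,l)c_n(l,k),\qquad r_{ilk}=\|\theta(v_{ilk})-\lambda_{ilk}v_{ilk}\|.$$
Replacing the two factors $x,x'$ one at a time gives
$$\Big(\sum r_{ilk}^2\Big)^{1/2}\le\|(c-c_n)\hat x\|\,\|x'\|_\infty+\|x\|_\infty\|(c-c_n)\hat x'\|\to0.\tag{4.6.1}$$

Let $F_n$ be the step function on $X^3$ with values $\delta_n(v_{ilk})(\tau(i)\tau(l)\tau(k))^{-1/2}$. We claim that
$$F_n(u,v,w)\to|\hat x(u,v)|\,|\hat x'(v,w)|\quad\text{in }L^2(X^3).\tag{4.6.2}$$
By (D), we may replace $\delta_n(v_{ilk})$ by $\|v_{ilk}\|$. Write
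$$\|v_{ilk}\|^2=\tau\big(x^*ix\,l\,D_n(x'kx'^*)\big).$$
The atoms $k$ already belong to $P_{n-1}$. So 4.1(a), at step $n-1$, lets us replace $D_n$ by $E_n$, with total error $O(\varepsilon_{n-1}/\sigma_{n-1})$. The result is $\tau(i)\tau(l)\tau(k)\,\kappa^n_{x,x}(i,l)\,\kappa^n_{x',x'}(l,k)$. These kernels converge in $L^1$ and have uniformly bounded marginals, which proves (4.6.2).

For two middle atoms $l,l'$, we clearly have
$$|\lambda_{ilk}-\lambda_{il'k}|\,\|\hat v_{ilk}\hat v_{il'k}\|_1\le r_{ilk}\|v_{il'k}\|+\|v_{ilk}\|r_{il'k}.$$
Bound the $L^1$ norm from below by 4.1(d) at step $n$. Multiply by $(\tau(l)\tau(l'))^{1/2}$ and sum over $i,k,l,l'$. By Cauchy–Schwarz and (4.6.1), the right side tends to $0$, as does the error from 4.1(d). By (4.6.2), we conclude that
$$c(u,v)c(v,w)=c(u,v')c(v',w)$$
almost everywhere on the set where $\hat x(u,v)\hat x'(v,w)\hat x(u,v')\hat x'(v',w)\ne0$.

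Taking $x=f_1\zeta_mf_2$, $x'=f_2\zeta_mf_3$ and letting $m\to\infty$, we get this identity almost everywhere on $f_1\times f_2\times f_2\times f_3$. Fix a typical $(v',w)$. It follows that $c(u,v)=d(u)\overline{d'(v)}$ on $f_1\times f_2$, for unitaries $d\in Af_1$ and $d'\in Af_2$.

Thus $\theta(y)=dyd'^*$ on $f_1Mf_2$, and so $\theta=\operatorname{Ad}d$ on $f_1Mf_1$. An automorphism of a factor that is inner on a corner is inner. The implementing unitary commutes with $A$, hence belongs to $A$. ∎

## 5. Final remarks and open problems

**5.1. Sharpness.** The hypothesis of Theorem 0.1 is necessary for 1°, and a separable factor has at most continuum many MASAs. A semiregular MASA satisfies neither 1° nor 3°. For such MASAs our improvement concerns only the hypothesis: by [P16, Theorem 0.2], each condition of Theorem 0.2 above yields uncountably many non-intertwinable semiregular s-MASAs.

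**5.2. Super-singularity in general.** We do not settle Popa's question for factors that are not s-thin, such as the free group factors (see [P16, 5.1]). Our proof needs multiplicity one in order to represent automorphisms by scalar functions.

**5.3. Problem.** Is every separable II₁ factor with property Gamma s-thin? Is $L(\mathbb F_2)\overline\otimes L(\mathbb F_2)$ s-thin? The argument of Section 3 needs a regular s-thin subfactor and does not decide these cases.
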